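\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfi}{\mathfrak{i}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Av}{\mathrm{Av}}
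\newcommand{\AV}{\widetilde{\mathrm{AV}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Char}{Char}

\title{Singular support on the affine flag variety and Langlands duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an almost simple group over $\CC$. Chua showed that the Kazhdan--Lusztig map of the dual group $G^\vee$ computes the generic Cartan type in the singular support of the IC sheaf of an affine Schubert variety. We extend this to every bounded complex of sheaves with finite dimensional support on the affine flag variety, with no equivariance or constructibility assumed. The closure of the image of its singular support in the Chevalley base is described by a unique closed union of nilpotent orbits of $G^\vee$. For a simple $\cD$-module, holonomic or not, we obtain the closure of one orbit $O$. The image of the singular support in the loop Lie algebra is then equidimensional, and every component has generic type $\KL_{G^\vee}(O)$. These are affine analogs of theorems of Joseph and Gabber. We also treat arbitrary level and monodromy, where Lusztig's strata replace nilpotent orbits.
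\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classical setting}\label{ss:classical}

Throughout, $G$ is almost simple and simply connected over $\CC$, and $T\subset B$ are a maximal torus and a Borel subgroup. We write $\mfg$ for its Lie algebra, $W$ for its Weyl group, $\underline W$ for the set of conjugacy classes of $W$, and $\cN^\vee\subset\mfg^\vee$ for the nilpotent cone of the dual group $G^\vee$. If $O$ is a nilpotent orbit of a reductive group, $d_O$ is the dimension of its Springer fibers and $E_O$ is its Springer representation for the trivial local system. The regular orbit gives the trivial representation.

For $w\in W$, consider the image under the moment map of the singular support of the sheaf $\IC_w$ on $G/B$. By Borho--Brylinski and Joseph \cite{BB,Jo}, its $G$-saturation is the closure of one nilpotent orbit $O$. By Barbasch--Vogan \cite{BV}, $E_O$ is the special representation attached to the two-sided cell of $w$. By Gabber \cite{Ga2}, the image is equidimensional.

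These results are not confined to Schubert varieties. Gabber's theorem holds for every simple $\mfg$-module. The other two concern primitive ideals, and Duflo's theorem \cite{Du} reduces arbitrary primitive ideals to annihilators of highest weight modules. Our aim is an affine theory of the same generality.

\subsection{An affine analog}

Let $LG\supset L^+G\supset I$ be the loop group, the arc group and the Iwahori subgroup given by $B$. Put $\Fl=LG/I$. The $I$-orbits on $\Fl$ are indexed by the affine Weyl group $W_{\mathrm{aff}}$, and their IC sheaves are denoted $\IC_w$. Lusztig \cite{Lu89} matched the two-sided cells of $W_{\mathrm{aff}}$ with the orbits in $\cN^\vee$. Let $O_w$ be the orbit matched with the cell of $w$.

Let $\pi\colon T^*\Fl\to L\mfg$ be the moment map. Cartan subalgebras of $L\mfg$ are classified by $\underline W$, so a regular semisimple element of $L\mfg$ has a \emph{type} in $\underline W$. Following a suggestion of Bezrukavnikov, Chua \cite{Ch1} defined $\AV(w)$ to be the generic type in $\pi SS(\IC_w)$. His main theorem is
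\begin{equation}\label{eq:chua}
\AV(w)=\KL_{G^\vee}(O_w),
\end{equation}
where $\KL_{G^\vee}$ is the Kazhdan--Lusztig map \cite{KL} of the dual group.

Let $D(\Fl)$ be the derived category of \emph{all} bounded complexes of sheaves of $\CC$-vector spaces on $\Fl$, in the classical topology, supported on a finite union of Schubert varieties. The constructible $I$-equivariant derived category $\cH$ acts on it on the right by convolution $\star$.

Fix a $W$-equivariant isomorphism $\mathfrak t\cong\mathfrak t^*$. Then $\mfg$ and $\mfg^\vee$ share the Chevalley base $\mfc=\mathfrak t/\!/W$, with quotient maps $\chi$ and $\chi^\vee$. For $\cF\in D(\Fl)$ and a closed $G^\vee$-stable subset $S\subset\cN^\vee$, put
\[
V(\cF)=\pi SS(\cF),\qquad Z(\cF)=\overline{\chi(V(\cF))},\qquad Z^\vee(S)=\overline{\chi^\vee(S+tL^+\mfg^\vee)}.
\]
The closures are taken in $L^+\mfc$, for the limit of the classical topologies on its truncations.

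\begin{theorem}\label{thm:sheaves}
Let $\cF\in D(\Fl)$.
\begin{enumerate}
\item There is a unique closed $G^\vee$-stable subset $S(\cF)\subset\cN^\vee$ with
\[
Z(\cF)=Z^\vee(S(\cF)).
\]
\item $S(\cF)$ is the smallest closed $G^\vee$-stable subset $S$ with the following property: $\cF$ is a direct summand of $\cF\star K$ for some $K\in\cH$ whose simple perverse constituents $\IC_w$ all satisfy $O_w\subset S$.
\end{enumerate}
\end{theorem}

In particular $Z(\cF)$ is algebraic and takes only finitely many values, although $SS(\cF)$ need not even be subanalytic.

Our main theorem concerns the set $\mathrm{Irr}(\Fl)$ of simple algebraic $\cD$-modules on $\Fl$. They are not assumed to be equivariant, regular or holonomic. All simple perverse sheaves are included, by the Riemann--Hilbert correspondence. The terms \emph{fp-open} and \emph{shallow} are recalled in Section \ref{s:arc}. Shallow elements are in particular regular semisimple and topologically nilpotent.

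\begin{theorem}\label{thm:main}
Let $M\in\mathrm{Irr}(\Fl)$.
\begin{enumerate}
\item Among the orbits $O_w$ such that $M$ is a subquotient of some $H^i(M\star\IC_w)$, there is a smallest one $O_M$ in the closure order. We have $Z(M)=Z^\vee(\overline{O_M})$, and $O_{\IC_w}=O_w$.
\item The set $V(M)\subset L\mfg$ is equidimensional. It has a dense fp-open subset consisting of shallow elements of a single type $\AV(M)\in\underline W$.
\item The following diagram commutes:
\[
\begin{tikzcd}
\mathrm{Irr}(\Fl)\arrow[rr,"M\mapsto O_M",two heads]\arrow[dr,"\AV"'] && \cN^\vee/G^\vee\arrow[dl,hook',"\KL_{G^\vee}"]\\
&\underline W.&
\end{tikzcd}
\]
\item For general $\gamma$ in any component of $V(M)$, the fiber of $SS(M)\to V(M)$ over $\gamma$ is a union of irreducible components of the affine Springer fiber $\Fl_\gamma$, of dimension $d_{O_M}$.
\end{enumerate}
\end{theorem}

Let $I^+$ be the prounipotent radical of $I$, and let $a$ be Lusztig's $a$-function.

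\begin{corollary}\label{cor:schubert}
For every $w\in W_{\mathrm{aff}}$, the set $\pi SS(\IC_w)$ has pure codimension $a(w)$ in $\Lie I^+$. Each of its components has generic type $\KL_{G^\vee}(O_w)$.
\end{corollary}

Theorem \ref{thm:twisted} gives the corresponding results for arbitrary level and monodromy.

\subsection{Earlier work and method}

The identity of Kazhdan--Lusztig maps behind \eqref{eq:chua} is an input for us (Theorem \ref{thm:chua}), and we do not reprove it.

For $M=\IC_w$, the existence of a dense open subset of constant type is stated in \cite[Theorem 1]{Ch1}. The argument there takes $V(\IC_w)$ to be constant on two-sided cells, but it is constant only on one-sided cells. For example, the two simple affine reflections for $\mathrm{SL}_2$ lie in one two-sided cell and give different subspaces of $L\mfg$. The set $Z(\IC_w)$ is constant on two-sided cells. This suffices for \eqref{eq:chua} if genericity is understood in $Z(\IC_w)$, but it does not control every component of $V(\IC_w)$. Corollary \ref{cor:schubert} provides that control.

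Generic conormal vectors to individual Schubert cells were studied by Finkelberg, Kazhdan and Varshavsky \cite{FKV}. For finite dimensional groups, there are related results of Losev on holonomic modules \cite{Lo}, and of Dhillon and F{\ae}rgeman on $G$-categories \cite{DF}.

After the preliminaries of Sections \ref{s:arc} and \ref{s:ss}, Section \ref{s:av} replaces Duflo's theorem by an argument which averages all translates of a sheaf over $I^+$. Section \ref{s:simple} applies it to de Rham complexes with holomorphic parameters. Section \ref{s:equi} proves equidimensionality. Gabber's theorem does not apply here, because the relevant graded rings are not Noetherian, and we use the subexponential growth of the enveloping algebra instead. Section \ref{s:springer} finishes the proof.

\section{Arc spaces}\label{s:arc}

\subsection{The Chevalley base}

A subset of $L^+\mfc$ or of $t^{-n}L^+\mfg$ is \emph{fp-closed} (fp-open, fp-locally closed) if it is the preimage of a Zariski closed (open, locally closed) subset of a truncation. Components and codimensions are computed in that truncation. Let $L^{++}\mfc$ be the space of arcs centered at $0\in\mfc$. Write $\mfi=\Lie I$ and $\mfi^+=\Lie I^+$.

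Let $\gamma\in L\mfg$ be regular semisimple and topologically nilpotent, of type $\omega\in\underline W$. Its conjugacy class is determined by $\chi(\gamma)$. Following Yun \cite{Yun}, we call $\gamma$ \emph{shallow} if $\dim\Fl_\gamma$ takes the least value $\delta_\omega$ possible for such elements of type $\omega$. Let $Z_\omega\subset L^{++}\mfc$ be the closure of the image of the shallow elements of type $\omega$. By the dimension formula \cite{Bez}, this image is the same for $G$ and $G^\vee$.

Let $P$ be a standard parahoric subgroup, with reductive quotient $G_P=P/P^+$ and Weyl group $W_P$. We embed $W_P$ in $W$ by the projection $W_{\mathrm{aff}}\to W$. For a nilpotent orbit $O$ of $G_P$, the class $\KL^P_G(O)$ is the generic type in $O+\Lie P^+$. We omit $P$ when $P=L^+G$.

We use the following known results, for both $G$ and $G^\vee$.

\begin{theorem}\label{thm:arcs}
\begin{enumerate}
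\item \cite[Lemma 4.2]{Yun} The image of the shallow elements of type $\omega$ is irreducible and fp-locally closed, of codimension $\delta_\omega$ in $L^{++}\mfc$.
\item \cite[Theorem 6.1]{Yun}, \cite[Propositions 17, 18]{Ch2} If $\omega=\KL_G^P(O)$, then $\delta_\omega=d_O$, and the sets $\chi(\overline O+\Lie P^+)$ and $Z_\omega$ have the same regular semisimple points.
\item \cite[Theorem 1.11]{Yun} If a general shallow element of type $\KL_G(O)$ is conjugate into $O'+tL^+\mfg$, then $O\subset\overline{O'}$.
\item \cite[Theorem 3.4.7]{BKV} The truncations of $\chi\colon\mfi\to L^+\mfc$ are flat. Hence an fp-closed subset of $L^{++}\mfc$ of codimension at least $d$ has preimage of codimension at least $d$ in $\mfi^+$.
\end{enumerate}
\end{theorem}

Regular semisimple elements are dense in $\overline O+\Lie P^+$, so (2) gives
\begin{equation}\label{eq:closure}
\overline{\chi(\overline O+\Lie P^+)}=Z_{\KL^P_G(O)},\qquad Z^\vee(S)=\bigcup_{O\subset S}Z_{\KL_{G^\vee}(O)}.
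\end{equation}

\begin{lemma}\label{lem:order}
We have $Z^\vee(S)\subset Z^\vee(S')$ if and only if $S\subset S'$.
\end{lemma}

\begin{proof}
Suppose $Z^\vee(S)\subset Z^\vee(S')$, and let $O\subset S$ be an orbit. By \eqref{eq:closure} and Theorem \ref{thm:arcs}(2), every shallow element of $L\mfg^\vee$ of type $\KL_{G^\vee}(O)$ is conjugate into $S'+tL^+\mfg^\vee$. Theorem \ref{thm:arcs}(3) gives $O\subset S'$. The converse is clear.
\end{proof}

\subsection{Cells}

We write $j$ for truncated induction. We need three facts from \cite{Lu89}. Every two-sided cell of $W_{\mathrm{aff}}$ meets some $W_P$. If $w\in W_P$, and $E$ is the special representation of $W_P$ attached to the cell of $w$ in $W_P$, then $E_{O_w}=j_{W_P}^WE$. Finally, $a(w)=d_{O_w}$.

\begin{theorem}[{\cite[Theorem 14]{Ch1}}]\label{thm:chua}
Let $O_P$ be a special nilpotent orbit of $G_P$, and let $O\subset\cN^\vee$ satisfy $E_O=j_{W_P}^WE_{O_P}$. Then $\KL_G^P(O_P)=\KL_{G^\vee}(O)$.
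\end{theorem}

\section{Singular support}\label{s:ss}

\subsection{Definition}\label{ss:def}

For $x=gI$, put $\mfi_x=\Ad(g)\mfi$ and $\mfi^+_x=\Ad(g)\mfi^+$. Then $T_x\Fl=L\mfg/\mfi_x$. The pairing $\operatorname{res}\langle-,-\rangle\,dt/t$ defined by the Killing form identifies $T_x^*\Fl$ with $\mfi_x^+$, and $\pi$ is the inclusion on each fiber.

We call a closed finite dimensional subvariety $X\subset\Fl$ \emph{bounded}. Let $\cF$ be a complex on $X$, and let $\iota$ be a local closed embedding of $X$ in a complex manifold $\Omega$. Near $x$, the map $\iota$ factors through a submanifold whose tangent space at $x$ is the Zariski tangent space $T_xX$. This minimal embedding is unique up to isomorphism. By \cite[Proposition 5.4.4]{KS}, the set $SS(\iota_*\cF)\cap T_x^*\Omega$ is therefore the preimage of a cone in $(T_xX)^*$ which does not depend on $\iota$.

We define $SS(\cF)\cap T^*_x\Fl$ to be the preimage of the same cone. This does not depend on $X$, and it commutes with translation by $LG$. Thus $Z(g_*\cF)=Z(\cF)$. The set $Z(-)$ can only shrink on passing to a direct summand. Its value on one term of a triangle lies in the union of its values on the other two.

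It is useful to have a finite dimensional model. Embed $\Fl$ in the projective space of an integrable module with regular highest weight. Write that space as an increasing union of finite dimensional projective subspaces $\PP_m$. Fix $X$. The map $LG\to\Fl$ has local sections over $X$, so for $k\gg0$ and all $x\in X$ we have
\[
t^kL^+\mfg\subset\mfi^+_x\subset\mfi_x\subset t^{1-k}L^+\mfg,\qquad T_xX\subset t^{1-k}L^+\mfg/\mfi_x.
\]
Let $\cT_k$ be the vector bundle on $X$ with fibers $\mfi_x^+/t^kL^+\mfg$. Its dual has fibers $t^{1-k}L^+\mfg/\mfi_x$, and is a subbundle of $T\PP_m|_X$ for $m\gg k$. We obtain surjections
\begin{equation}\label{eq:model}
T^*\Fl|_X\longrightarrow\cT_k\longleftarrow T^*\PP_m|_X.
\end{equation}
The singular supports of $\cF$ on the two sides are the preimages of one closed subset $SS_k(\cF)\subset\cT_k$. For fixed $n$ and large $k$, the map $\chi\pi$ modulo $t^n$ factors through a morphism defined on $\cT_k$.

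A \emph{coherent $\cD$-module on $\Fl$} is a coherent algebraic right $\cD$-module on some $\PP_m$ which is supported on a bounded subvariety. We identify it with its direct images in the larger $\PP_{m'}$. If $N$ is a bounded complex with coherent cohomology, then $\Char(N)=SS(\DR(N))$ for the analytic de Rham complex \cite[Theorem 11.3.3]{KS}. We write $SS(N)$, $V(N)$ and $Z(N)$ for the sets attached to $\DR(N)$. Here $SS_k(N)$ is Zariski closed. Since $X$ is projective, $V(N)$ is fp-closed in $t^{1-k}L^+\mfg$.

\subsection{Families and convolution}

Let $Y$ be a complex variety, and let $p\colon Y\times X\to X$ be the projection. For a bounded complex $\cG$ on $Y\times X$, write $\cG_y$ for its restriction to $\{y\}\times X$. All sheaf operations are derived.

\begin{lemma}\label{lem:family}
Let $Z\subset L^{++}\mfc$ be closed. If $Z(\cG_y)\subset Z$ for all $y\in Y$, then $Z(p_!\cG)\subset Z$.
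\end{lemma}

\begin{proof}
Work in $T^*\PP_m$, and let $\Lambda$ be the closure of $\bigcup_ySS(\cG_y)$. Each truncation of $\chi\pi$ is continuous on $T^*\PP_m|_X$ for large $m$. So it suffices to show that $SS(p_!\cG)\subset\Lambda$.

Let $\xi\notin\Lambda$. The criterion \cite[Proposition 5.1.1]{KS} provides a family of locally closed sets $D$, namely truncated cones in a chart with their bases removed, such that for every bounded complex $\cF$,
\[
SS(\cF)\subset\Lambda\ \Longrightarrow\ R\Gamma_c(D,\cF)=0\text{ for all }D\ \Longrightarrow\ \xi\notin SS(\cF).
\]
The family constructed there depends only on a neighborhood of $\xi$ missing $\Lambda$, and not on $\cF$. By base change, $R\Gamma_c(D,p_!\cG)$ is the compactly supported cohomology of a complex on $Y$ with stalks $R\Gamma_c(D,\cG_y)=0$. So it vanishes.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $\cF\in D(\Fl)$.
\begin{enumerate}
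\item $Z(\cF\star K)\subset Z(K)$ for all $K\in\cH$.
\item $V(\cF\star\IC_w)\subset V(\cF)$ for all $w\in W_{\mathrm{aff}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\cF\star K=p_!\cG$ for a family $\cG$ over a bounded subvariety, with $\cG_{gI}\cong\cF_{gI}\otimes g_*K$. Apply Lemma \ref{lem:family}.

(2) By the decomposition theorem, we may assume that $w=s$ is a simple reflection. Let $q\colon\Fl\to LG/P_s$ be the corresponding $\PP^1$-bundle. Suppose $\cF$ is supported on $q^{-1}(X')$. Locally on $X'$, this is $X'\times\PP^1\subset\Omega\times\PP^1$ with $\Omega$ smooth. Convolution is then the integral transform in the second variable, with a kernel whose singular support lies in the union of the zero section and the conormal bundle of the diagonal of $\PP^1\times\PP^1$.

Apply the estimates for noncharacteristic tensor products and proper direct images \cite[\S5.4]{KS}. They show that a point $(z,b;\alpha,\beta)$ of $SS(\cF\star\IC_s)$ either lies in $SS(\cF)$, or satisfies $\beta=0$ and $(z,b';\alpha,0)\in SS(\cF)$ for some $b'\in\PP^1$. In the second case, any corresponding $\gamma\in T^*_{(z,b)}\Fl$ vanishes on the vertical tangent line, so it comes from $T_z^*(LG/P_s)$. The same element $\gamma\in L\mfg$ is then a covector at $(z,b')$, and there it lies in $SS(\cF)$.
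\end{proof}

We now put Chua's theorem in the form that we need.

\begin{proposition}\label{prop:schubert}
For all $w\in W_{\mathrm{aff}}$, we have $Z(\IC_w)=Z_{\KL_{G^\vee}(O_w)}=Z^\vee(\overline{O_w})$.
\end{proposition}

\begin{proof}
If $w\le_{LR}w'$, then a shift of $\IC_w$ is a summand of some $\IC_x\star\IC_{w'}\star\IC_y$. Lemma \ref{lem:conv} gives $Z(\IC_w)\subset Z(\IC_{w'})$. So $Z(\IC_w)$ is constant on two-sided cells, and we may assume $w\in W_P$.

Now $\IC_w$ lives on the flag variety $P/I$ of $G_P$. By definition, $V(\IC_w)$ is the preimage in $\Lie P$ of the corresponding moment image in $\Lie G_P$. By \S\ref{ss:classical}, its $P$-saturation is $\overline{O_P}+\Lie P^+$, where $E_{O_P}$ is the special representation attached to $w$. Conclude by \eqref{eq:closure} and Theorem \ref{thm:chua}.
\end{proof}

\section{Averaging}\label{s:av}

\subsection{Averaging over $I^+$}

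Let $\cF$ be supported on an $I$-stable bounded subvariety $X$. Choose a finite dimensional quotient $U$ of $I^+$ through which $I^+$ acts on $X$, and put
\[
\Av(\cF)=\mathrm{act}_!(\CC_U\boxtimes\cF).
\]
Enlarging $U$ only shifts this complex. Its cohomology sheaves are constant along Schubert cells, possibly of infinite rank. Lemma \ref{lem:family} gives $Z(\Av(\cF))\subset Z(\cF)$. The base point $e\in\Fl$ is fixed by $I^+$, and left translations commute with right convolution. So for large $U$ there are natural isomorphisms
\begin{equation}\label{eq:av}
\Av(\cF)_e\cong\cF_e[-2\dim U],\qquad\Av(\cF\star K)\cong\Av(\cF)\star K.
\end{equation}

\begin{lemma}\label{lem:devissage}
Let $\cF$ be a complex on $X$ whose cohomology sheaves are constant along Schubert cells and lie in degrees $[b,b']$. Then $\cF$ is an iterated extension of at most $\ell$ objects $\IC_w\otimes E[i]$, where $E$ is a vector space and $SS(\IC_w)\subset SS(\cF)$. The number $\ell$ depends only on $X$ and $b'-b$.
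\end{lemma}

\begin{proof}
Gluing defines the perverse $t$-structure on complexes constant along cells, with no finiteness condition on stalks. The perverse cohomology of $\cF$ lies in degrees $[b,b'+\dim X]$.

Consider a perverse object whose restriction to a cell $IwI/I$, open in its support, has fiber $E$. It has $\IC_w\otimes E$ as a subquotient, and the remaining subobject and quotient are supported on fewer cells. By induction it has a filtration with subquotients of this form, whose length is bounded in terms of $X$.

It remains to check the condition on singular supports. Let $\xi\in T^*_x\PP_m$ be a generic conormal vector to a cell. Choose a local holomorphic function $\varphi$ with $\varphi(x)=0$ and $d\varphi_x=\xi$, whose restriction to the cell is Morse at $x$. Put $\Phi=(R\Gamma_{\operatorname{Re}\varphi\ge0}(-))_x$. By stratified Morse theory, $\Phi(\IC_w\otimes E)=\Phi(\IC_w)\otimes E$ lies in degree $0$, and $\Phi(\IC_w)\ne0$ exactly when $\xi\in SS(\IC_w)$. The filtrations above then show that $\Phi$ is $t$-exact.

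So if $\IC_w\otimes E$ occurs in $\cF$ with $E\neq0$, and $\xi\in SS(\IC_w)$, then $\Phi(\cF)\ne0$ and $\xi\in SS(\cF)$. Such $\xi$ are dense in $SS(\IC_w)$.
\end{proof}

For $K\in\cH$, the same proof shows that
\begin{equation}\label{eq:ZK}
Z(K)=\bigcup Z(\IC_w),
\end{equation}
where $\IC_w$ runs over the simple perverse constituents of $K$.

\subsection{Morphisms which kill a sheaf}

Fix a closed subset $Z\subset L^{++}\mfc$, and let $\one=\IC_e$ be the unit of $\cH$. Let $\eta$ be a morphism in $\cH$ of the form $C\to\one$ or $\one\to C$. We call $\eta$ a \emph{$Z$-isomorphism} if its cone $K$ satisfies $Z(K)\subset Z$. We say that $\eta$ \emph{kills} $\cF$ if the morphism $\cF\star\eta$ is zero.

The convolution $\eta_1\star\eta_2$ of two $Z$-isomorphisms of the same form is again one. Indeed, its cone is an extension of $K_1$ and $C_1\star K_2$, and Lemma \ref{lem:conv}(1) applies.

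\begin{lemma}\label{lem:kill}
Let $\Gamma$ be a finite set of elements $w$ with $Z(\IC_w)\subset Z$, and let $\ell\ge1$. There are $Z$-isomorphisms of both forms which kill every iterated extension of at most $\ell$ objects $\IC_w\otimes E[i]$ with $w\in\Gamma$. This holds for extensions in $D(\Fl)$, and for extensions in $\cH$.
\end{lemma}

\begin{proof}
The object $\IC_{w^{-1}}$ is both left and right dual to $\IC_w$ in $\cH$. For a simple reflection this is duality for a $\PP^1$-bundle, and the general case follows from the decomposition theorem. Put
\[
K=\bigoplus_{w\in\Gamma}\IC_{w^{-1}}\star\IC_w.
\]
Then $Z(K)\subset Z$, and we have a unit $\one\to K$ and a counit $K\to\one$. By the triangle identities, for $w\in\Gamma$ the map $\IC_w\to\IC_w\star K$ is a split monomorphism and $\IC_w\star K\to\IC_w$ is a split epimorphism. Completing the unit and the counit to triangles gives $Z$-isomorphisms $C\to\one$ and $\one\to C'$. They kill each $\IC_w$ with $w\in\Gamma$, and hence each $\IC_w\otimes E[i]$.

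We claim that their $\ell$-th convolution powers have the required property. Let $\cF'\to\cF\to\cF''$ be a triangle. Suppose that $\eta_1\colon C_1\to\one$ kills $\cF''$ and $\eta_2\colon C_2\to\one$ kills $\cF'$. Then $\cF\star\eta_1$ factors through a map $\phi\colon\cF\star C_1\to\cF'$, and
\[
\phi\circ(\cF\star C_1\star\eta_2)=(\cF'\star\eta_2)\circ(\phi\star C_2)=0.
\]
So $\eta_1\star\eta_2$ kills $\cF$, and the claim follows by induction. For the other form, reverse the arrows.
\end{proof}

The next proposition is the main step. Parameters are included for use in Section \ref{s:simple}. Convolution acts on the second variable.

\begin{proposition}\label{prop:key}
Let $Y$ be a smooth projective variety, $X\subset\Fl$ a bounded subvariety, and $\cG$ a bounded complex on $Y\times X$. Suppose that $Z(\cG_y)\subset Z$ for all $y\in Y$. Then $\cG$ is killed by a $Z$-isomorphism $C\to\one$, and also by a $Z$-isomorphism $\one\to C'$.
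\end{proposition}

\begin{proof}
We first find a $Z$-isomorphism $\eta_1\colon C_1\to\one$ such that $\cG\star\eta_1$ is zero on cohomology sheaves. Choose an $I$-stable bounded subvariety $X'$ which contains $g^{-1}X$ whenever $gI\in X$. For $y\in Y$ and $gI\in X$, consider
\[
\cF_{y,g}=\Av(g^{-1}_*\cG_y).
\]
These complexes are supported on $X'$, have uniformly bounded amplitude, and satisfy $Z(\cF_{y,g})\subset Z$. By Lemmas \ref{lem:devissage} and \ref{lem:kill}, a single $Z$-isomorphism $\eta_1$ kills all of them. By \eqref{eq:av}, the stalk of $\cG\star\eta_1$ at $(y,gI)$ is a shift of the stalk of $\cF_{y,g}\star\eta_1$ at $e$, so it is zero. Outside $Y\times X$, the target of $\cG\star\eta_1$ vanishes. Thus $\eta_1$ has the desired property.

Let $K_1$ be the cone of $\eta_1$. The triangle $\cG_y\star C_1\to\cG_y\to\cG_y\star K_1$ shows that $\cG\star C_1$ again satisfies the hypothesis, with a larger $X$. Repeating the construction gives morphisms
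\[
\cdots\longrightarrow\cG\star C_1\star C_2\longrightarrow\cG\star C_1\longrightarrow\cG,
\]
each of which is zero on cohomology sheaves.

We now use Kelly's argument \cite{Ke} to show that a long enough composite is zero. Although the supports grow, by adjunction a morphism to $\cG$ is determined by its restriction to the fixed space $Y\times X$. Sheaves of vector spaces on this space have finite homological dimension. So $\cG$ is represented there by a finite complex of injective sheaves, say with $n$ terms. A morphism to a shifted injective sheaf is zero as soon as it is zero on cohomology sheaves. By induction on $i$, the composite of the $i$ arrows nearest to $\cG$ therefore factors through the subcomplex obtained by deleting the first $i$ terms. Hence $\eta=\eta_1\star\cdots\star\eta_n$ kills $\cG$.

Let $K$ be the cone of $\eta$. Then $\cG$ is a direct summand of $\cG\star K$. By \eqref{eq:ZK} and Lemma \ref{lem:kill}, some $Z$-isomorphism $\one\to C'$ kills $K$ in $\cH$. It kills $\cG\star K$, and hence $\cG$.
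\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sheaves}]
Apply Proposition \ref{prop:key} with $Y$ a point and $Z=Z(\cF)$. We obtain $K\in\cH$ with $Z(K)\subset Z(\cF)$ such that $\cF$ is a summand of $\cF\star K$. By Lemma \ref{lem:conv}(1),
\[
Z(\cF)\subset Z(\cF\star K)\subset Z(K)\subset Z(\cF).
\]
Let $S(\cF)$ be the union of the $\overline{O_w}$ over the constituents $\IC_w$ of $K$. Then $Z(\cF)=Z^\vee(S(\cF))$ by \eqref{eq:ZK} and Proposition \ref{prop:schubert}. Uniqueness follows from Lemma \ref{lem:order}.

By construction, $S(\cF)$ has the property in (2). If $S$ also has it, then Lemma \ref{lem:conv}(1) gives $Z(\cF)\subset Z^\vee(S)$. So $S(\cF)\subset S$ by Lemma \ref{lem:order}.
\end{proof}

\section{Simple $\cD$-modules}\label{s:simple}

The de Rham complex of a nonholonomic module is not perverse, so it is not clear how to use simplicity on the sheaf side. We return to $\cD$-modules by introducing holomorphic parameters.

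For a smooth variety $Y$ and a bounded coherent complex $N$ on $\PP_m$, put
\[
\DR_Y(N)=\DR(\cD_Y\boxtimes N)=N^{\mathrm{an}}\otimes^L_{\cD_{\PP_m}}\cO^{\mathrm{an}}_{Y\times\PP_m}.
\]
By the Riemann--Hilbert correspondence, $\cH$ acts on coherent complexes of $\cD$-modules on $\Fl$. The complex $N\star K$ is the proper direct image of a complex which is locally the external product of $N$ with a regular holonomic complex. The de Rham functor commutes with both operations. Hence
\begin{equation}\label{eq:DR}
\DR_Y(N\star K)\cong\DR_Y(N)\star K,
\end{equation}
naturally in $K$.

\begin{lemma}\label{lem:faithful}
Let $Y\subset\PP_m$ be a smooth closed subvariety, and let $M$ be a coherent $\cD$-module supported on $Y$. Let $f\colon M\to N$ be a morphism to a bounded coherent complex on $\PP_m$. If $\DR_Y(f)=0$, then $H^0(f)=0$.
\end{lemma}

\begin{proof}
We work analytically, in coordinates in which $Y=\{z_1=\dots=z_c=0\}$. Up to a shift, the local cohomology of $\cO_{\PP_m\times\PP_m}$ along the diagonal is the sheaf $\cD^\infty$ of differential operators of infinite order. This sheaf is faithfully flat over $\cD$ \cite{SKK}.

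Let $\Delta\subset Y\times\PP_m$ be the graph of the inclusion. Resolve $\cO_{Y\times\PP_m}$ by the Koszul complex of $z_1,\dots,z_c$ in the first variable. Since $N$ is locally a finite complex of free $\cD$-modules of finite rank, we obtain, up to a fixed shift,
\[
R\Gamma_\Delta\DR_Y(N)\cong R\mathcal Hom_{\cO}(\cO_Y,N\otimes_\cD\cD^\infty).
\]
This isomorphism is natural in $N$.

Let $u$ be a local section of $M$ killed by the $z_i$. It defines a map $\cO_Y\to M\otimes\cD^\infty$. By hypothesis, the composite with $f$ is locally zero. So the image of $u$ in $H^0(N)\otimes\cD^\infty$ vanishes, and faithful flatness gives $H^0(f)(u)=0$. By Kashiwara's lemma, such sections $u$ generate $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Choose $Y=\PP_{m_0}$ containing the support of $M$, and put $\cG=\DR_Y(M)$. Then $SS(\cG)=T^*Y\times\Char(M)$. The estimate for an arbitrary inverse image \cite[Corollary 6.4.4]{KS} gives $SS(\cG_y)\subset\Char(M)$ for every $y$.

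Apply Proposition \ref{prop:key} with $Z=Z(M)$. We get a triangle $K\to\one\to C'$ with $Z(K)\subset Z(M)$, whose second arrow kills $\cG$. Take $m\geq m_0$ so large that $\PP_m$ contains the support of $M\star C'$. By \eqref{eq:DR} and Lemma \ref{lem:faithful}, the map $M\to H^0(M\star C')$ is zero. Therefore $H^0(M\star K)\to M$ is surjective. As $M$ is simple, it is a subquotient of some $H^i(M\star\IC_w)$, where $\IC_w$ is a constituent of $K$. For this $w$ we have $Z(\IC_w)\subset Z(M)$.

On the other hand, whenever $M$ is a subquotient of some $H^i(M\star\IC_v)$, Lemma \ref{lem:conv}(1) gives
\[
Z(M)\subset Z(M\star\IC_v)\subset Z(\IC_v).
\]
Thus $Z(M)=Z(\IC_w)=Z^\vee(\overline{O_w})$. By Lemma \ref{lem:order}, $O_w\subset\overline{O_v}$ for every such $v$. The last assertion follows from Proposition \ref{prop:schubert} and Lemma \ref{lem:order}.
\end{proof}

\section{Equidimensionality}\label{s:equi}

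The goal of this section is the following affine form of Gabber's theorem.

\begin{theorem}\label{thm:equi}
If $M\in\mathrm{Irr}(\Fl)$, then $V(M)$ is equidimensional.
\end{theorem}

\subsection{Polynomial rings in infinitely many variables}\label{ss:poly}

Let $R$ be a polynomial ring over $\CC$ in countably many variables. Suppose that it has a grading, called \emph{weight}, for which the variables have positive weight and there are finitely many of each weight. Write $h_N(q)$ for the Hilbert series of a weight-graded vector space $N$. We assume that $h_R(q)$ converges for $0<q<1$. We say that $N$ has \emph{order at least $j$} if
\[
h_N(q)=O\big((1-q)^jh_R(q)\big)\qquad(q\to1^-).
\]
This property passes to graded subquotients.

A finitely presented graded $R$-module has the form $N=N_0\otimes_{R_0}R$, where $R_0$ is generated by finitely many of the variables. The following facts therefore come from the Noetherian case.
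\begin{enumerate}
\item[(a)] $N$ has finitely many associated primes. They are extended from $R_0$, and the localization of $R$ at each of them is Noetherian. They include all minimal primes over annihilators of elements of $N$.
\item[(b)] The elements whose annihilator has height at least $j$ form a finitely presented graded submodule $N^{\ge j}$.
\item[(c)] $N$ has order at least $j$ if and only if $N=N^{\ge j}$. Indeed, the order of vanishing of $h_N/h_R=h_{N_0}/h_{R_0}$ at $q=1$ is the codimension of the support of $N_0$.
\end{enumerate}

\begin{lemma}\label{lem:approx}
Let $B$ be a graded submodule of a finitely presented graded module $H$. For each $j$, there is a finitely generated graded submodule $B'\subset B$ such that $B/B'$ has order at least $j$.
\end{lemma}

\begin{proof}
By (b) and (c), it suffices to arrange that $B/B'\subset(H/B')^{\ge j}$. For $j=0$ take $B'=0$. Suppose $B'$ works for $j$. The module $H/B'$ has finitely many associated primes of height $j$, and the localization of $B$ at each of them is finitely generated. Adjoin homogeneous generators of these localizations to $B'$, obtaining $B''$.

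The annihilator of an element of $B$ modulo $B''$ contains its annihilator modulo $B'$, and lies in none of these primes. By (a), it has height at least $j+1$.
\end{proof}

\subsection{A criterion for equidimensionality}

Let $A$ be a weight-graded algebra with an exhaustive algebra filtration $A_0\subset A_1\subset\cdots$ by graded subspaces. Assume that $\gr A$ is commutative and that $R$ is a weight-graded quotient of it. Filtrations on graded $A$-modules will be exhaustive, by graded subspaces, and compatible with that of $A$.

\begin{proposition}\label{prop:gabber}
Let $L\neq0$ be a graded $A$-module with a filtration which is bounded below, such that $\gr L$ is a finitely presented $R$-module. Let $a$ be the least height of a minimal prime of $\gr L$. Suppose that no nonzero graded submodule of $L$ has order at least $a+1$. Then every minimal prime of $\gr L$ has height $a$.
\end{proposition}

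The proof modifies the filtration repeatedly, in the manner of Langton's elementary transformations \cite{La}. The process need not stop, so we estimate its remainder by Hilbert series.

\begin{proof}
Let $\mfp_1,\dots,\mfp_r$ be the minimal primes of $\gr L$ of height $a$. Let $\Sigma\subset\gr A$ be the set of elements whose image in $R$ lies in no $\mfp_i$. The word \emph{torsion} refers to this multiplicative set. The set $\Sigma$ is stable under the torus defining the two gradings of $\gr A$, so the torsion submodule of a bigraded module is bigraded.

\emph{Step 1: modifying the filtration.} Let $F^0$ be the given filtration. Given $F^k$, let $\gr^kL$ be the associated graded module, $T_k$ its torsion submodule, and $B_k=\gr^kL/T_k$. Define
\[
F^{k+1}_p=\{v\in F^k_{p+1}\mid\text{the class of $v$ in $\gr^k_{p+1}L$ lies in $T_k$}\}.
\]
This is again a compatible filtration which is bounded below. The inclusions $F^{k+1}_{p-1}\subset F^k_p\subset F^{k+1}_p$ give a weight-preserving exact sequence
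\[
0\longrightarrow B_k\longrightarrow\gr^{k+1}L\longrightarrow T_k\longrightarrow0.
\]
Since $B_k$ is torsion free, we obtain
\begin{equation}\label{eq:chain}
T_{k+1}\subset T_k,\qquad B_k\subset B_{k+1},\qquad B_{k+1}/B_k\cong T_k/T_{k+1}.
\end{equation}
Here $T_0=(\gr L)^{\ge a+1}$, and $B_0$ is finitely presented with associated primes $\mfp_1,\dots,\mfp_r$. The union $B=\bigcup_kB_k$ lies in $\Sigma^{-1}B_0$. In particular it is an $R$-module, killed by the annihilator of $B_0$.

\emph{Step 2: counting dimensions.} Put $F^\infty_p=\bigcup_kF_p^k$ and $L'=\bigcap_pF^\infty_p$. Then $L'$ is a graded submodule of $L$, and $\gr^\infty L=\varinjlim\gr^kL=B$. The weight spaces of $L$ are finite dimensional, so
\[
h_{T_k}+h_{B_k}=h_L=h_{L'}+h_B.
\]
Taking $k=0$ gives $h_{L'}\le h_{T_0}$. Thus $L'$ has order at least $a+1$, and so $L'=0$. We conclude that
\begin{equation}\label{eq:count}
h_{T_k}=h_{B/B_k}\qquad\text{for all }k.
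\end{equation}

\emph{Step 3: $B$ embeds in a finitely presented module.} Choose a homogeneous regular sequence of length $a$ in the annihilator of $B_0$, and let $\bar R$ be the quotient of $R$ by it. This is a polynomial ring over a Noetherian complete intersection. The associated primes of $B_0$ are minimal primes of $\bar R$, and $\bar R$ is Gorenstein at them. So $B_0$ embeds in its double dual over $\bar R$, and hence in a graded free module $\bar R^n$.

Each element of $B/B_0$ is killed by a power of the annihilator of $T_0$, and hence by a nonzerodivisor of $\bar R$. So the embedding extends to $B\subset\operatorname{Frac}(\bar R)^n$, where $\operatorname{Frac}$ denotes the total ring of fractions.

Let $\mfq\subset R$ be a prime of height $a+1$. By \eqref{eq:chain}, the length of $(B/B_0)_\mfq$ is at most that of $(T_0)_\mfq$. The latter is finite, and it vanishes except at finitely many homogeneous primes $\mfq$. Hence there is a homogeneous nonzerodivisor $f\in\bar R$ with $fB\subset(B_0)_\mfq$ for all $\mfq$ of height $a+1$.

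By the Cohen--Macaulay property, for every nonzerodivisor $s\in\bar R$ the associated primes of $\bar R/s\bar R$ have height $a+1$ in $R$. A fraction which is regular at all primes of that height therefore lies in $\bar R$. So $B\subset f^{-1}\bar R^n$.

\emph{Step 4: conclusion.} Suppose that $\mfp$ is a minimal prime of $\gr L$ of height $d>a$. It contains no $\mfp_i$, so $B_\mfp=0$. By \eqref{eq:chain},
\[
(T_k)_\mfp=(T_0)_\mfp=(\gr L)_\mfp\ne0\qquad\text{for all }k.
\]
Thus every $T_k$ has a shift of $R/\mfp$ as a graded subquotient. By (c), no $T_k$ has order at least $d+1$.

However, by Step 3 and Lemma \ref{lem:approx}, the module $B/B_k$ has order at least $d+1$ for large $k$. This contradicts \eqref{eq:count}.
\end{proof}

\subsection{Global sections}\label{ss:sections}

We recall the intrinsic description of $\cD$-modules on the formally smooth ind-scheme $\Fl$ from \cite[\S\S7.11--7.12]{BD}. A coherent $\cD$-module $M$ is an $\cO$-module which is a union of coherent sheaves on closed subschemes of finite type, with a right action of the tangent sheaf $\Theta$.

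Let $X$ be a closed subscheme of finite type containing the support of $M$. Locally, the formal neighborhood of $X$ in $\Fl$ is a product of two factors. One is the formal neighborhood of $X$ in a smooth variety $\Omega$, and the other is a formal disc of countable dimension. In such a chart,
\begin{equation}\label{eq:chart}
M=M_\Omega\otimes\CC[\partial_1,\partial_2,\dots]
\end{equation}
for a coherent $\cD_\Omega$-module $M_\Omega$.

Let $\mathcal U$ denote the enveloping algebra of the affine Lie algebra $\mfg[t,t^{-1}]\oplus\CC$, with its central element specialized to a scalar, the level. It has the PBW filtration $\mathcal U_p$. The coordinate ring of $t^{1-k}L^+\mfg$ is $R^{(k)}=\Sym(L\mfg/t^kL^+\mfg)$, which is a quotient of $\gr\mathcal U$.

\begin{lemma}\label{lem:sections}
Let $M\in\mathrm{Irr}(\Fl)$. For a suitable level, there is a $\mathcal U$-module $L$ with a filtration $L_0\subset L_1\subset\cdots$ having the following properties.
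\begin{enumerate}
\item Every vector of $L$ is killed by $t^n\mfg[t]$ for large $n$.
\item For large $k$, $\gr L$ is a finitely presented $R^{(k)}$-module with support $V(M)$.
\item Let $0\ne v\in L$ and $u\in\mathcal U_p$. If $uv\in\mathcal U_{p-1}v$, then the symbol of $u$ in $\gr_p\mathcal U$ vanishes on $V(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a nonzero coherent $\cO$-submodule $M_0\subset M$. It lives on a projective subscheme $X$, and it generates $M$ because $M$ is simple. Put $M_{p+1}=M_p+M_p\Theta$. In a chart \eqref{eq:chart} we have $M_0\subset M_\Omega$, so
\[
\gr M=\gr M_\Omega\otimes\CC[\partial_1,\partial_2,\dots].
\]
Thus $\gr M$ is finitely presented over $\Sym(\Theta|_X)$, with support $SS(M)$.

For large $k$, the sheaf $\Theta|_X$ is the quotient of $\cO_X\otimes(L\mfg/t^kL^+\mfg)$ by a subbundle of finite rank. So $\gr M$ is finitely presented over $\cO_X\otimes R^{(k)}$. It therefore comes by extension of scalars from a coherent sheaf on $X\times\operatorname{Spec}R_0$, where $R_0\subset R^{(k)}$ is generated by finitely many variables.

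Let $\cL$ be a high power of an ample line bundle on $\Fl$. By Serre's theorems, $\gr M\otimes\cL$ is globally generated and has no higher cohomology, and its sections form a finitely presented $R^{(k)}$-module. By global generation, the support of this module is $V(M)$.

The affine Lie algebra acts on $L=\Gamma(\Fl,M\otimes\cL)$. Property (1) holds because each section lives on a subscheme of finite type. Put $L_p=\Gamma(\Fl,M_p\otimes\cL)$. By induction on $p$, we have $H^1(M_p\otimes\cL)=0$. So $\gr L=\Gamma(\gr M\otimes\cL)$, which proves (2).

For (3), form a second filtration $M'_p$ in the same way, starting from $M_0'=\cO v\otimes\cL^{-1}$. The loop algebra spans the tangent spaces of $\Fl$, so $M'_p\otimes\cL=\cO\cdot\mathcal U_pv$. The symbol of $u$ kills the generator $v$ of $\gr'M\otimes\cL$. It therefore vanishes on the support of this module, which is again $SS(M)$.
\end{proof}

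The module $L$ need not be graded, since $M$ has no equivariance. A Rees construction supplies the grading.

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Take $L$ as in Lemma \ref{lem:sections}. Choose finitely many $v_i\in L_{p_i}$ whose classes generate $\gr L$, and enlarge $k$ so that $t^k\mfg[t]$ kills them. Let $x$ run over a basis of $\mfg$. For an integer $c\ge1$, to be chosen below, put
\[
\tilde x_n=z^{|n|+c}\,xt^n\in\mathcal U[z],\qquad\tilde v_i=z^{cp_i}v_i\in L[z].
\]
The weight is the degree in $z$.

Let $A\subset\mathcal U[z]$ be generated by $z$ and the $\tilde x_n$, and filter it by the degree in the $\tilde x_n$. Their commutators are $\CC[z]$-linear combinations of $1$ and the $\tilde x_n$. So $\gr A=\CC[z][\tilde x_n]$. Let $R$ be the quotient of $\gr A$ by the $\tilde x_n$ with $n\ge k$. Then
\[
h_R(q)=(1-q)^{-1}\prod_{n<k}(1-q^{|n|+c})^{-\dim\mfg}
\]
converges for $0<q<1$, as required in \S\ref{ss:poly}.

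Put $\tilde L=\sum_iA\tilde v_i$, filtered by $\tilde L_p=\sum_iA_{p-p_i}\tilde v_i$. Then $\gr\tilde L$ is an $R$-module. It surjects onto the $R$-submodule $N\subset(\gr L)[z]$ generated by the classes of the $\tilde v_i$. The module $N$ has no $z$-torsion. It is finitely presented, because $\gr L$ is defined over finitely many variables. Apart from its weight grading it does not depend on $c$, since changing $c$ multiplies its degree $p$ part by a power of $z^p$.

We claim that $\gr\tilde L=N$ for large $c$. Fix finitely many bihomogeneous defining relations for $N$. One of degree $p$ has weight $b+cp$, with $b$ independent of $c$. Lift it to $A$ using ordered monomials and evaluate it on the $\tilde v_i$. The result is $z^{b+cp}v'$, where $v'\in L_{p-1}$ does not depend on $c$.

Write $v'$ as a combination of monomials in the $xt^n$ applied to the $v_i$, each of total degree $p'<p$. The corresponding monomials in the $\tilde x_n$ and $\tilde v_i$ have weights $b'+cp'$, with $b'$ independent of $c$. For large $c$, all these weights are at most $b+cp$. Then $z^{b+cp}v'\in\tilde L_{p-1}$, so the relation holds in $\gr\tilde L$. This proves the claim.

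Since $N$ has no $z$-torsion and $N[z^{-1}]=(\gr L)[z^{\pm1}]$, the minimal primes of $N$ correspond to the components of $V(M)$. Their heights are the codimensions of these components in $t^{1-k}L^+\mfg$. Let $\mfp$ be one of least height $a$.

Finally, let $\tilde v=z^bv$ be a nonzero homogeneous element of $\tilde L$. Filter $A\tilde v$ by the subspaces $A_p\tilde v$, and write $\gr(A\tilde v)=\gr A/J$. Setting $z=1$ and applying Lemma \ref{lem:sections}(3), we see that every bihomogeneous element of $J$ maps into $\mfp$. So $\gr(A\tilde v)$ surjects onto a shift of $R/\mfp$, and $A\tilde v$ does not have order at least $a+1$. Proposition \ref{prop:gabber} now applies to $\tilde L$ and proves the theorem.
\end{proof}

\section{Affine Springer fibers}\label{s:springer}

It remains to show that every component of $V(M)$ has dense image in $Z(M)$. The link with equidimensionality is the following bound.

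\begin{lemma}\label{lem:fibers}
Let $M$ be a coherent $\cD$-module on $\Fl$, and let $\Lambda$ be an irreducible component of $SS(M)$. Suppose that $\chi\pi(\Lambda)$ lies in an fp-closed subset $Z'\subset L^{++}\mfc$ of codimension at least $d$. Then the general fiber of $\Lambda\to\pi(\Lambda)$ has dimension at least $d$.
\end{lemma}

\begin{proof}
Let $U^-\subset G(\CC[t^{-1}])$ be the ind-group opposite to $I^+$, with Lie algebra $\mfu^-$. After translating $M$, we may assume that $\Lambda$ meets the cotangent bundle of the big cell $U^-I/I$. Left translation identifies this bundle with $U^-\times\mfi^+$. Here $\mfi^+=(\mfu^-)^*$, and $\pi(u,\nu)=\Ad(u)\nu$.

Choose a truncation of $\mfi^+$ from which $\chi^{-1}(Z')\cap\mfi^+$ is pulled back. In that truncation, take the Zariski closure of the $I$-saturation of $\{\nu\mid(u,\nu)\in\Lambda\text{ for some }u\}$. Let $N\subset\mfi^+$ be its preimage. Then $N$ is irreducible, $I$-stable and contained in $\chi^{-1}(Z')$. By Theorem \ref{thm:arcs}(4), its codimension $c$ is at least $d$.

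The singular locus of $N$ is a proper closed $I$-stable subset. So for general $(u,\nu)\in\Lambda$, the point $\nu$ is a smooth point of $N$. Choose $h_1,\dots,h_c\in\Sym(\mfu^-)$ vanishing on $N$, whose differentials $\xi_1,\dots,\xi_c\in\mfu^-$ at $\nu$ are linearly independent.

Since $[\mfi,\nu]$ is tangent to $N$, the element $[\xi_i,\nu]$ is orthogonal to $\mfi$. It therefore lies in $\mfi^+$, and equals the coadjoint action of $\xi_i$ on $\nu\in(\mfu^-)^*$. Regard $h_i$ as a left invariant function on $T^*U^-$. Up to sign, its Hamiltonian vector at $(u,\nu)$ is
\[
H_i=(u\xi_i,-[\xi_i,\nu]).
\]
The vectors $H_i$ have linearly independent projections to $T\Fl$, and
\[
d\pi(H_i)=\Ad(u)\big([\xi_i,\nu]-[\xi_i,\nu]\big)=0.
\]

In a chart \eqref{eq:chart}, $\Lambda$ is the product of a component of $\Char(M_\Omega)$ with the cotangent fiber at the origin of the formal disc. It is therefore involutive \cite{SKK,Ga1}. The $h_i$ vanish on $\Lambda$, so the $H_i$ are tangent to $\Lambda$.

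Now pass to the finite dimensional model \eqref{eq:model}. There the differential of $\Lambda\to\pi(\Lambda)$ has a kernel of dimension at least $c$ at a general point. Generic smoothness gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)--(4)]
Put $\omega=\KL_{G^\vee}(O_M)$. By part (1), $Z(M)=Z_\omega$. This set is irreducible, of codimension $\delta_\omega=d_{O_M}$.

The characteristic variety of a simple $\cD$-module on $\PP_m$ is equidimensional, by Gabber and Kashiwara \cite{Ga2,Ka}. So $SS_k(M)$ is equidimensional by \eqref{eq:model}. Its image $V(M)/t^kL^+\mfg$ is equidimensional by Theorem \ref{thm:equi}. Let $r$ be the difference of these two dimensions. Each component $V'$ of $V(M)$ is the image of a component $\Lambda$ of $SS(M)$. For every such $\Lambda$, the general fiber of $\Lambda\to V'$ has pure dimension $r$.

As $Z_\omega$ is irreducible, some component of $V(M)$ has dense image in it. A general element $\gamma$ of that component is shallow of type $\omega$. The fiber over $\gamma$ lies in $\Fl_\gamma$, so $r\le\delta_\omega$.

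Suppose that another component did not have dense image in $Z_\omega$. Its image has constructible truncations, so it would lie in a proper fp-closed subset of $Z_\omega$. Lemma \ref{lem:fibers} would then give $r>\delta_\omega$, a contradiction.

Hence every component has dense image in $Z_\omega$. By Theorem \ref{thm:arcs}(1), the shallow elements of type $\omega$ form an fp-open subset of $V(M)$ which meets every component. This proves (2) and (3).

Lemma \ref{lem:fibers} with $Z'=Z_\omega$ gives $r\ge\delta_\omega$. So the general fiber is a closed subset of $\Fl_\gamma$ of pure dimension $\delta_\omega=\dim\Fl_\gamma$. This proves (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:schubert}]
The components of $SS(\IC_w)$ are closures of conormal bundles of Schubert cells, so $V(\IC_w)\subset\mfi^+$. The conormal space of the cell $IvI/I$ at $vI$ is $\mfi^+\cap\mfi^+_{vI}$. Its codimension in $\mfi^+$ equals the dimension of the cell. So $SS_k(\IC_w)$ has dimension $\dim(\mfi^+/t^kL^+\mfg)$. By Theorem \ref{thm:main}(4), each component of $V(\IC_w)$ has codimension $d_{O_w}=a(w)$ in $\mfi^+$. The assertion about types follows from Theorem \ref{thm:main}(2) and (3).
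\end{proof}

\section{A generalization and consequences}

\subsection{Level and monodromy}

Let $\widehat{LG}$ be the Kac--Moody central extension of $LG$, and let $\widehat I$ be the preimage of $I$. The cocharacter lattice of the torus $\widehat T=\widehat I/I^+$ has the simple affine coroots as a basis. Fix a homomorphism $\theta$ from this lattice to $\CC^\times$, or equivalently a rank one local system on $\widehat T$.

A \emph{$\theta$-twisted} sheaf on $\Fl$ is a $(\widehat T,\theta)$-equivariant sheaf on the $\widehat T$-torsor $\widehat{LG}/I^+$. A choice of logarithm of $\theta$ defines twisted $\cD$-modules. Twists are locally trivial, so $SS$, $V$ and $Z$ still make sense.

Let $\Phi_\theta$ be the set of real affine roots $\alpha$ with $\theta(\alpha^\vee)=1$, and let $W_\theta\subset W_{\mathrm{aff}}$ be the group generated by their reflections. The positive roots $\Phi_\theta^+$ make it a Coxeter group. Each $w\in W_{\mathrm{aff}}$ gives a simple $\theta$-twisted perverse sheaf $\IC_{w,\theta}$, which is $(\widehat I,w\theta)$-equivariant. We use the following facts; see \cite{LY}, and \cite{DLYZ} for loop groups.
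\begin{enumerate}
\item[(i)] Each $w$ can be written uniquely as $uv$, with $v\in W_\theta$ and $u(\Phi^+_\theta)>0$. The object $\IC_{u,\theta}$ is a convolution of invertible objects attached to simple reflections, and $\IC_{w,\theta}\cong\IC_{u,\theta}\star\IC_{v,\theta}$.
\item[(ii)] For such $u$, conjugation by $u$ is an isomorphism $W_\theta\to W_{u\theta}$ of Coxeter groups. Conjugation by $\IC_{u,\theta}$ takes $\IC_{v,\theta}$ to $\IC_{uvu^{-1},u\theta}$.
\item[(iii)] Convolutions of the objects $\IC_{v,\theta}$ with $v\in W_\theta$ decompose according to the Kazhdan--Lusztig basis of $W_\theta$.
\item[(iv)] $\IC_{w^{-1},w\theta}$ is left and right dual to $\IC_{w,\theta}$.
\end{enumerate}

The representations $j_{W_P}^WE_{O_P}$, for all $P$ and all nilpotent orbits $O_P$ of $G_P$, index Lusztig's strata of $G$ \cite{Lu15}. By \cite[Theorem 7]{Ch2}, the rule
\[
\Psi(j_{W_P}^WE_{O_P})=\KL_G^P(O_P)
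\]
is a well defined injection from this set of representations to $\underline W$.

The group $W_\theta$ is a product of finite and affine Weyl groups. So each two-sided cell $\mathbf c$ of $W_\theta$ contains an element $v$ of a finite standard parabolic subgroup $W'\subset W_\theta$. Let $E'$ be the special representation of $W'$ attached to $v$, and put
\[
E_{\mathbf c}=j_{W'}^WE'.
\]
The proof below shows that $\Psi(E_{\mathbf c})$ is defined, and that $E_{\mathbf c}$ does not depend on the choices.

\begin{theorem}\label{thm:twisted}
Let $\theta$ be arbitrary.
\begin{enumerate}
\item If $w=uv$ as in {\rm(i)} and $v\in\mathbf c$, then $Z(\IC_{w,\theta})=Z_{\Psi(E_{\mathbf c})}$.
\item Let $\cF$ be a bounded complex of $\theta$-twisted sheaves with bounded support. Then $Z(\cF)$ is a union of sets $Z_{\Psi(E_{\mathbf c})}$, with $\mathbf c$ running over some two-sided cells of $W_\theta$.
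\item Let $M$ be a simple $\theta$-twisted $\cD$-module. Then $Z(M)=Z_{\Psi(E_{\mathbf c})}$ for some two-sided cell $\mathbf c$ of $W_\theta$. The set $V(M)$ is equidimensional, and has a dense fp-open subset of shallow elements of type $\AV(M)=\Psi(E_{\mathbf c})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replace the spaces $\PP_m$ by products of projective spaces, one for each affine fundamental weight, so that the twist extends to them. Lemma \ref{lem:family} is local on the target, so it holds for twisted sheaves. So does Lemma \ref{lem:conv}, whose second part used only that the kernel on $\PP^1\times\PP^1$ is locally constant on and off the diagonal.

(1) By Lemma \ref{lem:conv}, (i) and (iii), the set $Z(\IC_{w,\theta})$ depends only on $\mathbf c$. We may therefore assume that $w=v\in W'$.

The group $W'$ is the stabilizer in $W_\theta$ of a point $x$ in the closed fundamental chamber of $W_\theta$. Let $\mathbf a$ be the fundamental alcove of $W_{\mathrm{aff}}$. Choose an alcove $u^{-1}\mathbf a$ inside that chamber whose closure contains $x$. Then $u(\Phi_\theta^+)>0$. By (ii) and Lemma \ref{lem:conv}, we may conjugate by $u$ and assume that $x\in\overline{\mathbf a}$.

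Let $P$ be the standard parahoric subgroup of $x$. Now $W'$ is the integral Weyl group of $G_P$ for $\theta$, and $\IC_{v,\theta}$ lives on $P/I$. By the nonintegral form of the results in \S\ref{ss:classical} \cite{BV,BB,Jo}, the $G_P$-saturation of its moment image is $\overline{O_P}$, where $E_{O_P}=j_{W'}^{W_P}E'$. By \eqref{eq:closure} and transitivity of truncated induction,
\[
Z(\IC_{v,\theta})=Z_{\KL^P_G(O_P)}=Z_{\Psi(E_{\mathbf c})}.
\]

(2) Let $\cH$ now denote the category of $\theta$-twisted, $(\widehat I,\theta)$-equivariant constructible complexes. The group $I^+$ acts on the $\widehat T$-torsor, so $\Av$ is defined. Lemma \ref{lem:devissage} holds with the objects $\IC_{w,\theta}$ for $w\in W_{\mathrm{aff}}$. In Lemma \ref{lem:kill}, use (iv) and take
\[
K=\bigoplus_{w\in\Gamma}\IC_{w^{-1},w\theta}\star\IC_{w,\theta}\in\cH.
\]
The proof of Proposition \ref{prop:key} is then unchanged. As in the proof of Theorem \ref{thm:sheaves}, it shows that $Z(\cF)$ is a finite union of sets $Z(\IC_{w,\theta})$. Apply (1).

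(3) Lemma \ref{lem:faithful} is local, so the argument of Section \ref{s:simple} gives $Z(M)=Z(\IC_{w,\theta})$ for some $w$. The affine Lie algebra acts on the sections of a twisted $\cD$-module, and the twist disappears on passing to symbols. So Section \ref{s:equi} and Lemma \ref{lem:fibers} apply. The remainder of Section \ref{s:springer} needs only that $Z(M)$ has the form $Z_\omega$, which holds by (1).
\end{proof}

Suppose that the level is integral, that is, $\theta$ is trivial on the central $\mathbb G_m$. Then $\theta$ is a point of the dual torus. Put $H=Z_{G^\vee}(\theta)^\circ$. Lusztig's bijection attaches to $\mathbf c$ a nilpotent orbit $O$ of $H$, with $E_O=j_{W'}^{W_H}E'$. Let $Q\subset LG^\vee$ be the parahoric subgroup with reductive quotient $H$ determined by a real point having the same integral roots as $\theta$. The generalization of Theorem \ref{thm:chua} in \cite[\S8]{Ch1} says that $\KL_G^P(O_P)=\KL^Q_{G^\vee}(O)$, with $O_P$ as in the proof of (1). So in this case Theorem \ref{thm:twisted}(3) reads
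\[
\AV(M)=\KL^Q_{G^\vee}(O).
\]

\subsection{Strata}

Classically, every nilpotent orbit closure is the associated variety of a primitive ideal, once all infinitesimal characters are allowed. In the affine setting, this role is played by the strata.

\begin{corollary}
Let $M$ run over the simple twisted $\cD$-modules on $\Fl$, for all twists. The classes $\AV(M)$ which occur are exactly the values of the parahoric Kazhdan--Lusztig maps of $G$. They are in bijection, through $\Psi$, with the strata of $G$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:twisted}(3), each $\AV(M)$ is such a value. Conversely, fix $P$ and $O_P$. By the classical fact just recalled and Duflo's theorem, $O_P$ is the orbit attached to the twisted IC sheaf of some Schubert cell in $P/I$. The twist is a character of the coroot lattice of $G_P$. This lattice is spanned by a subset of the simple affine coroots, so the character extends to some $\theta$. By \eqref{eq:closure}, the resulting object $\IC_{w,\theta}$ has type $\KL^P_G(O_P)$.
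\end{proof}

\end{document}
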